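\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{qu}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cont}{\mathrm{Cont}_0(M)}

\begin{document}

\title[$C^0$-estimates for Lorentzian distance functions]
{$C^0$-estimates and bi-invariance for Lorentzian distance functions
on contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedicke showed that his Lorentzian distance on the contactomorphism group
of a closed contact manifold is continuous for the Hofer--Shelukhin metric.
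We prove that both the metric and the Lorentzian distance satisfy a
Lipschitz estimate in terms of the $C^0$-size of small contact isotopies.
No control of Hamiltonians or conformal factors is needed, and the rate is
optimal. The same method proves Hedicke's conjecture that bi-invariant
Lorentzian distance functions are trivial, for every closed contact manifold
and without the conjectured semi-continuity hypothesis. In particular the
Lorentz--Finsler distance of Abbondandolo, Benedetti and Polterovich is
always trivial. We also show that the contactomorphism group is never a
Lorentzian length space and has no Cauchy surface.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\xi=\ker\alpha)$ be a closed connected co-oriented contact manifold
of dimension $2n+1$, with Reeb vector field $R$ and Reeb flow
$\phi^\alpha_t$. Throughout, $G$ stands either for the identity component
$\Cont$ of the contactomorphism group or for its universal cover. A smooth
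path $\phi_t$ in $G$ has a Hamiltonian $H_t$, given by
$H_t\circ\phi_t=\alpha(\frac{d}{dt}\phi_t)$. Following Eliashberg and
Polterovich \cite{EP}, the path is \textit{positive} if $H_t>0$ and
\textit{non-negative} if $H_t\geq0$. We write $\phi\ll\psi$, respectively
$\phi\preccurlyeq\psi$, if such a path leads from $\phi$ to $\psi$. Both
relations are bi-invariant, and $G$ is \textit{orderable} if $\preccurlyeq$
is a partial order. The sets $\{\chi\mid\phi\ll\chi\ll\psi\}$ generate the
\textit{interval topology} of Chernov and Nemirovski \cite{CN}.

The form $\alpha$ gives two ways of measuring paths. Shelukhin \cite{Sh}
defined
$$|\phi|_\alpha:=\inf\int_0^1\max_M|H_t|\,dt,\qquad
d_\alpha(\phi,\psi):=|\psi\phi^{-1}|_\alpha,$$
with the infimum over paths from $\id$ to $\phi$. This is a norm on $\Cont$
and a pseudo-norm on the universal cover. Hedicke \cite{He} defined
$$\tau_\alpha(\phi,\psi):=\sup\int_0^1\min_MH_t\,dt,$$
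with the supremum over non-negative paths from $\phi$ to $\psi$, and with
value $0$ if there is none. His main theorem says that $\tau_\alpha$ behaves
like the time separation of a spacetime.

\begin{theo}[\cite{He}]
On $\Cont$ the following hold.
\begin{itemize}
\item[(i)] $\tau_\alpha(\phi,\psi)>0$ exactly when $\phi\ll\psi$.
\item[(ii)] $\tau_\alpha$ is continuous for the interval topology and for
$d_\alpha$.
\item[(iii)] If $\phi\preccurlyeq\chi\preccurlyeq\psi$, then
$\tau_\alpha(\phi,\psi)\geq\tau_\alpha(\phi,\chi)+\tau_\alpha(\chi,\psi)$.
\item[(iv)] $\tau_\alpha(h\phi,h\psi)=\tau_{h^*\alpha}(\phi,\psi)$ for
$h\in\Cont$.
\end{itemize}
\end{theo}

He expected the lack of left invariance in (iv) to be unavoidable.

\begin{conj}[\cite{He}]
A bi-invariant function $\tau\colon\Cont\times\Cont\to[0,\infty]$ that has
properties (i) and (iii) and is lower semi-continuous for the interval
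topology takes only the values $0$ and $\infty$.
\end{conj}

In this paper we strengthen (ii) and (iv) to estimates in terms of
$C^0$-distances, and we prove the conjecture.

Several parts of this picture have been developed since \cite{He}.
Nakamura \cite{Na} metrised the interval topology of orderable groups.
Allais and Arlove \cite{AA} studied the same metric through order spectral
selectors. They also constructed time functions and showed that these cannot
be conjugation invariant. It follows from these works that $\tau_\alpha$ is
Lipschitz for $d_\alpha$. The $C^0$-result closest to ours is due to Hedicke
and Shelukhin \cite[Section 4]{HS}, who showed that the Hofer norm is
\emph{bounded} on isotopies staying in a fixed $C^0$-neighbourhood of the
identity. We show that it tends to zero with the size of the neighbourhood,
and we determine the rate. On the open manifolds $W\times S^1$, a
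$C^0$-estimate for spectral invariants was obtained by Serraille and
Stojisavljevi\'c \cite{SS}.

The Legendrian analogue of the conjecture was proved in \cite{He}.
Abbondandolo, Benedetti and Polterovich \cite[Section K]{ABP} proved
triviality of bi-invariant Lorentz distances for the standard real
projective spaces. They left the general case open, even for the particular
distance induced by their Lorentz--Finsler metric.

All our results come from one statement, Lemma \ref{key}. For every large
$k$ it covers $M$ by just two sets, with a controlled overlap, such that
every isotopy supported in one of them ends at Hofer distance $O(1/k)$ from
the identity. Splitting an isotopy along an open book and contracting the
two pieces is an idea of Courte and Massot \cite{CM}, which was applied to
the Hofer norm in \cite[Proposition 3.1]{HS}. The new step is to use, as the
contracting Hamiltonian, the real part of an approximately holomorphic
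function of degree $k$ in the sense of Donaldson \cite{Do} and Ibort,
Mart\'inez-Torres and Presas \cite{IMP}. This Hamiltonian is bounded
independently of $k$, but its flow contracts at a rate proportional to $k$.

\section{Main Results}

Fix a Riemannian metric on $M$, with length $\ell$ and distance $d$.

\begin{definition}
For $x,y\in M$ let
$$\mu(x,y):=\inf_c\Big(\int_0^1|\alpha(c'(t))|\,dt+\ell(c)^2\Big),$$
where $c$ runs over the piecewise smooth curves from $x$ to $y$. For
contactomorphisms let $\mu(\phi,\psi):=\sup_x\mu(\phi(x),\psi(x))$. For
$\phi,\psi\in G$ let
$$\Delta(\phi,\psi):=\inf\ \sup_{t\in[0,1]}\mu(\phi,\phi_t),$$
with the infimum over all paths $\phi_t$ in $G$ from $\phi$ to $\psi$.
\end{definition}

The function $\mu$ is symmetric and satisfies
$\mu(x,z)\leq2\mu(x,y)+2\mu(y,z)$ and $d^2\leq\mu\leq\mathrm{const}\cdot d$.
For $n\geq1$ it is also at most the square of the Carnot--Carath\'eodory
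distance. So $\Delta$ only records how far an isotopy moves points.

\begin{theorem}\label{thmA}
There are constants $\epsilon_0,C_0>0$, depending only on $(M,\alpha)$ and
the Riemannian metric, such that all $\phi,\psi\in G$ with
$\Delta(\phi,\psi)<\epsilon_0$ satisfy
$$d_\alpha(\phi,\psi)\leq C_0\,\Delta(\phi,\psi).$$
\end{theorem}

Thus, if a contact isotopy starting at $\id$ moves no point further than a
small $\delta$, its endpoint has Hofer norm $O(\delta)$. If $\delta$ is
measured in the Carnot--Carath\'eodory distance, the norm is $O(\delta^2)$.

Conversely, $\Delta$ determines the Hofer metric up to a bounded factor.

\begin{cor}\label{corchain}
Let $\hat d(\phi,\psi)$ be the infimum of $\sum_i\Delta(\chi_{i-1},\chi_i)$
over all finite chains $\phi=\chi_0,\dots,\chi_N=\psi$ for which every
summand is less than $\epsilon_0$. Then
$$\hat d\leq d_\alpha\leq C_0\,\hat d.$$
Moreover, for no $(M,\alpha)$ can the bound in Theorem \ref{thmA} be
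improved to $o(\Delta)$.
\end{cor}

For orderable $G$ the function $\tau_\alpha$ is finite (\cite{He,AA}). In
this case we obtain the following $C^0$-versions of properties (ii) and (iv).

\begin{theorem}\label{thmB}
Let $G$ be orderable. There are $\epsilon_1,C_1>0$ with the following
properties.
\begin{itemize}
\item[(i)] If $\Delta(\phi,\phi')<\epsilon_1$ and
$\Delta(\psi,\psi')<\epsilon_1$, then
$$|\tau_\alpha(\phi,\psi)-\tau_\alpha(\phi',\psi')|\leq
C_1\big(\Delta(\phi,\phi')+\Delta(\psi,\psi')\big).$$
\item[(ii)] If $h$ is a co-orientation preserving contactomorphism with
$\mu(\id,h)<\epsilon_1$, then for all $\phi,\psi\in G$
$$|\tau_{h^*\alpha}(\phi,\psi)-\tau_\alpha(\phi,\psi)|\leq
C_1\,\mu(\id,h)\,\big(1+\tau_\alpha(\phi,\psi)\big).$$
\end{itemize}
\end{theorem}

\begin{remark}
By (i), $\tau_\alpha$ is continuous under uniform convergence of contact
isotopies. In (ii) the map $h$ need not be isotopic to the identity, and its
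conformal factor is arbitrary.
\end{remark}

Exact left invariance, on the other hand, is impossible. The next theorem
contains the conjecture and needs no continuity assumption.

\begin{theorem}\label{thmC}
Let $\tau\colon G\times G\to[0,\infty]$ be bi-invariant and satisfy
$\tau(\phi,\psi)\geq\tau(\phi,\chi)+\tau(\chi,\psi)$ whenever
$\phi\preccurlyeq\chi\preccurlyeq\psi$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\tau(\phi,\psi)=\infty$ for all $\phi\ll\psi$.
\item[(b)] There is $\delta>0$ such that $\tau(\phi,\psi)=0$ for all
$\phi\preccurlyeq\psi$ with $d_\alpha(\phi,\psi)<\delta$.
\end{itemize}
In particular, if $\tau(\phi,\psi)>0$ exactly when $\phi\ll\psi$, then
$\tau(\phi,\psi)=\infty$ for $\phi\ll\psi$ and $\tau(\phi,\psi)=0$ otherwise.
\end{theorem}

\begin{remark}
Case (b) has non-trivial examples. Suppose that the Reeb flow is
$1$-periodic and that $G$ is the universal cover and is orderable. Then
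$\phi_1^\alpha$ is central. Let $\tau(\phi,\psi)$ be the largest integer
$m\geq0$ with $\phi^\alpha_m\phi\preccurlyeq\psi$, or $0$ if there is none
(compare \cite{FPR}). This function is finite, non-zero and satisfies the
hypotheses.
\end{remark}

The \textit{Lorentz--Finsler length} \cite{ABP} of a positive path is
$\int V(H_t)\,dt$, where
$$V(H):=\Big(\int_MH^{-(n+1)}\,\alpha\wedge d\alpha^n\Big)^{-\frac1{n+1}}.$$

\begin{cor}\label{corABP}
Any $\phi\ll\psi$ in $G$ are joined by positive paths of arbitrarily large
Lorentz--Finsler length.
\end{cor}

We turn to the three questions in \cite[Section 2]{He}. The first asks
whether $\Cont$ can be a Lorentzian length space in the sense of \cite{KS}.
The third asks, among other things, for Cauchy surfaces. Call a piecewise
smooth positive path $\R\to\Cont$ \textit{inextendible} if it has no
$d_\alpha$-limit at either end. A \textit{Cauchy surface} is a subset that
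every such path meets at exactly one time.

\begin{cor}\label{corLLS}
For every closed contact manifold, $(\Cont,d_\alpha,\tau_\alpha)$ is not a
Lorentzian length space and contains no Cauchy surface.
\end{cor}

The second question asks whether the interval topology and the Hofer topology
agree in the orderable case. They do along equicontinuous families of
isotopies.

\begin{cor}\label{corequi}
Let $\Cont$ be orderable. Let $(\phi^j_t)_{t\in[0,1]}$, $j\in\mathbb N$, be
contact isotopies starting at $\id$, such that the family of all maps
$\phi^j_t$ is equicontinuous. The following are equivalent.
\begin{itemize}
\item[(i)] $\sup_{t,x}d(x,\phi^j_t(x))\to0$.
\item[(ii)] $\sup_t|\phi^j_t|_\alpha\to0$.
\item[(iii)] For each $r>0$ and all large $j$, one has
$\phi^\alpha_{-r}\ll\phi^j_t\ll\phi^\alpha_r$ for all $t$.
\end{itemize}
\end{cor}

We do not settle that question in general, nor the following one, which is a
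quantitative form of \cite[Question 4.3]{HS}.

\begin{qu}
Does Theorem \ref{thmA} hold on $\Cont$ with $\mu$ in place of $\Delta$, that
is, for $C^0$-close maps that are not known to be joined by a $C^0$-small
isotopy?
\end{qu}

\begin{remark}
In \cite{He} the Hofer metric is written as $|\psi^{-1}\phi|_\alpha$. This
gives the same topology as our right-invariant convention, and the same
distances along one-parameter subgroups. Hence Corollary \ref{corLLS} holds
for both.
\end{remark}

\section{Proofs}

For a contactomorphism $u$ with $u^*\alpha=e^\kappa\alpha$ put
$u_*H:=(e^\kappa H)\circ u^{-1}$. If $\phi_t$ and $\psi_t$ have Hamiltonians
$H_t$ and $F_t$, then
\begin{equation}\label{prod}
\phi_t\psi_t\text{ has Hamiltonian }H_t+(\phi_t)_*F_t,\qquad
u\phi_tu^{-1}\text{ has Hamiltonian }u_*H_t.
\end{equation}
For a compact set $K\subset M$ let $G(K)\subset G$ consist of the endpoints
of those paths from $\id$ whose Hamiltonian is supported in $K$ at all times.

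Everything rests on the following lemma.

\begin{lemma}\label{key}
There are $L,D>0$, an integer $k_0\geq1$, and for each integer $k\geq k_0$ a
smooth function $g_k\colon M\to\R$, such that
\begin{itemize}
\item[(i)] $|dg_k(v)|\leq L\big(k|\alpha(v)|+\sqrt k\,|v|\big)$ for all
$v\in TM$;
\item[(ii)] $|a|_\alpha\leq D/k$ for all
$a\in G(\{g_k\geq-1\})\cup G(\{g_k\leq1\})$.
\end{itemize}
\end{lemma}

Its proof has two ingredients. The first is a quantitative version of the
contraction argument of \cite{CM,HS}.

\begin{lemma}\label{contract}
Let $\psi_t$ be the flow of an autonomous Hamiltonian $f$, and write
$\psi_t^*\alpha=e^{\kappa_t}\alpha$. Let $K\subset M$ be compact and
$P,\lambda>0$. Suppose that $e^{\kappa_t}\leq Pe^{-\lambda t}$ on $K$ for all
$t\geq0$. Then
$$|a|_\alpha\leq\frac{2P}{\lambda}\max_M|f|\qquad\text{for all }a\in G(K).$$
\end{lemma}

\begin{proof}
Let $a_s$ be a path from $\id$ to $a$ whose Hamiltonian $A_s$ is supported
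in $K$. Fix $T>0$ and $P'>P$. By compactness, $K$ has an open neighbourhood
$U$ on which $e^{\kappa_t}\leq P'e^{-\lambda t}$ for all $t\in[0,T]$. Choose
a smooth $\rho\colon M\to[0,1]$ that is supported in $U$ and equals $1$ near
$K$. Let $\theta_t$, $t\in[0,T]$, be the path from $\id$ generated by
$F_t:=(\rho\circ\psi_t^{-1})f$. Then $\theta_t=\psi_t$ near $K$.

The flow $\psi_t$ preserves its generating vector field, so
$f\circ\psi_t=e^{\kappa_t}f$. Therefore
$$\max_M|F_t|=\max_M\rho\,e^{\kappa_t}|f|\leq P'e^{-\lambda t}\max_M|f|,$$
and $|\theta_T|_\alpha\leq P'\lambda^{-1}\max|f|$.

The path $\theta_Ta_s\theta_T^{-1}$ has Hamiltonian
$(\theta_T)_*A_s=(\psi_T)_*A_s$, whose absolute value is at most
$Pe^{-\lambda T}\max|A_s|$. Symmetry of the norm and the triangle inequality
give
$$|a|_\alpha\leq2|\theta_T|_\alpha+|\theta_Ta\theta_T^{-1}|_\alpha
\leq\frac{2P'}{\lambda}\max_M|f|+Pe^{-\lambda T}\int_0^1\max_M|A_s|\,ds.$$
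Now let $T\to\infty$ and $P'\to P$.
\end{proof}

For the second ingredient choose a complex structure $J$ on $\xi$ compatible
with $d\alpha$. Consider the Riemannian metric that equals
$d\alpha(\cdot,J\cdot)$ on $\xi$ and makes $R$ a unit normal to $\xi$. For
$s\colon M\to\mathbb C$ let $\partial_\xi s$ and $\bar\partial_\xi s$ be the
$J$-linear and $J$-antilinear parts of $ds|_\xi$. Linear maps are measured in
the operator norm. We use the main theorem of \cite{IMP} in the form stated
by Giroux \cite[proof of Th\'eor\`eme 10]{Gi}.

\begin{theo}[\cite{IMP,Gi}]
There are constants $C,\eta>0$ and, for all large integers $k$, smooth
functions $s_k\colon M\to\mathbb C$ such that
$$|s_k|\leq C,\qquad|ds_k-iks_k\alpha|\leq C\sqrt k,\qquad
|\bar\partial_\xi s_k|\leq C$$
everywhere, and $|\partial_\xi s_k|\geq\eta\sqrt k$ at every point where
$|s_k|\leq\eta$.
\end{theo}

In dimension one, where $M=\R/T\mathbb Z$ and $\alpha=dz$, one can take
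$s_k=e^{i\omega_kz}$ with $\omega_k\in\frac{2\pi}T\mathbb Z$ closest to $k$.

\begin{proof}[Proof of Lemma \ref{key}]
Changing the Riemannian metric only changes $L$, so we use the one just
described. Put $s=f+ig:=2s_k/\eta$ and $g_k:=g$. After enlarging $C$,
independently of $k$, we have
\begin{equation}\label{est}
|s|\leq C,\quad|df+kg\alpha|\leq C\sqrt k,\quad
|dg-kf\alpha|\leq C\sqrt k,\quad|\bar\partial_\xi s|\leq C,
\end{equation}
and $|\partial_\xi s|\geq2\sqrt k$ wherever $|s|\leq2$. This gives (i) with
$L=C$. Choose $k_0$ so large that for $k\geq k_0$ the function $s_k$ exists
and
$$C^2\sqrt k+C^2\leq k,\qquad C\sqrt k\leq k/2.$$

Let $\nabla$ denote the gradient along $\xi$. The vector field
$X:=fR+J\nabla f$ satisfies $\alpha(X)=f$ and $d\alpha(X,\cdot)=-df$ on
$\xi$. So it is the contact vector field of $f$, and
$\mathcal L_X\alpha=df(R)\alpha$. Let $\psi_t$ be its flow and write
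$\psi_t^*\alpha=e^{\kappa_t}\alpha$.

\textbf{Claim 1:} $dg(X)\geq2k$ on $\{|g|\leq1\}$.

The imaginary parts of $\partial_\xi s$ and $\bar\partial_\xi s$ are
$\frac12(dg-df\circ J)$ and $\frac12(dg+df\circ J)$. A complex linear or
antilinear functional has the same norm as its imaginary part. Hence
$$|\partial_\xi s|=\tfrac12|\nabla g+J\nabla f|,\qquad
|\bar\partial_\xi s|=\tfrac12|\nabla g-J\nabla f|,$$
and so
$\langle\nabla g,J\nabla f\rangle=|\partial_\xi s|^2-|\bar\partial_\xi s|^2$.
With \eqref{est} we obtain
\begin{align*}
dg(X)&=f\,dg(R)+|\partial_\xi s|^2-|\bar\partial_\xi s|^2\\
&\geq kf^2+|\partial_\xi s|^2-C^2\sqrt k-C^2
\ \geq\ kf^2+|\partial_\xi s|^2-k.
\end{align*}
Consider a point with $|g|\leq1$. If $|s|\leq2$ there, then
$|\partial_\xi s|^2\geq4k$. Otherwise $f^2\geq3$. In both cases the claim
follows.

\textbf{Claim 2:} $\kappa_t\leq2-kt/2$ on $\{g\geq-1\}$ for all $t\geq0$.

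Let $g(x)\geq-1$. By Claim 1 the sets $\{g\geq-1\}$ and $\{g\geq1\}$ are
forward invariant, and the orbit of $x$ lies in $\{g\geq1\}$ for all
$t\geq1/k$. By \eqref{est},
$$\frac{d}{dt}\kappa_t(x)=df(R)(\psi_t(x))\leq-k\,g(\psi_t(x))+\frac k2.$$
Thus the derivative of $\kappa_t(x)+kt/2$ is at most $2k$ on $[0,1/k]$ and at
most $0$ afterwards. Since $\kappa_0=0$, the claim follows.

Now apply Lemma \ref{contract} with $K=\{g\geq-1\}$, $P=e^2$ and
$\lambda=k/2$. It gives $|a|_\alpha\leq4e^2C/k$ for $a\in G(\{g\geq-1\})$.
The function $-s$ satisfies the same estimates as $s$, so the same bound
holds on $G(\{g\leq1\})$. This proves (ii) with $D=4e^2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $c_0>0$ with $L(c_0+\sqrt{c_0})<1$ and put $\epsilon_0:=c_0/k_0$. Both
$\Delta$ and $d_\alpha$ are right invariant, so we may assume $\phi=\id$. Let
$\Delta(\id,\psi)<\epsilon<\epsilon_0$. Choose a path $\phi_t$ from $\id$ to
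$\psi$, with Hamiltonian $H_t$, such that $\mu(\id,\phi_t)<\epsilon$ for all
$t$. The integer $k:=\lfloor c_0/\epsilon\rfloor$ satisfies $k\geq k_0$ and
$c_0/2\leq k\epsilon\leq c_0$.

Any $x$ is joined to $\phi_t(x)$ by a curve $c$ with
$\int|\alpha(c')|<\epsilon$ and $\ell(c)<\sqrt\epsilon$. Integrating Lemma
\ref{key}(i) along $c$ gives
$$|g_k(\phi_t(x))-g_k(x)|\leq L\big(k\epsilon+\sqrt{k\epsilon}\big)<1.$$
Let $Q:=\{g_k\geq0\}$. The compact set $Z:=\bigcup_t\phi_t(Q)$ therefore lies
in $\{g_k>-1\}$. Choose a smooth function $\rho$ that is supported in
$\{g_k>-1\}$ and equals $1$ near $Z$. Let $a_t$ be the path from $\id$
generated by $\rho H_t$. Then $a_1\in G(\{g_k\geq-1\})$, and $a_t=\phi_t$
on $Q$.

The path $b_t:=a_t^{-1}\phi_t$ fixes $Q$ pointwise, so its Hamiltonian
vanishes on $Q$. Hence $b_1\in G(\{g_k\leq1\})$. Since $\psi=a_1b_1$ in $G$,
Lemma \ref{key}(ii) gives
$$|\psi|_\alpha\leq\frac{2D}k\leq\frac{4D}{c_0}\,\epsilon.$$
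Letting $\epsilon$ decrease to $\Delta(\id,\psi)$ proves the theorem with
$C_0=4D/c_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corchain}]
Theorem \ref{thmA} and the triangle inequality give
$d_\alpha\leq C_0\hat d$. Conversely, let $\phi_t$ be a path from $\phi$ to
$\psi$ with Hamiltonian $H_t$, and let $v$ bound the speed of its
trajectories. Using the trajectories as curves in the definition of $\mu$,
we get
$$\Delta\big(\phi_{(i-1)/N},\phi_{i/N}\big)\leq
\int_{(i-1)/N}^{i/N}\max_M|H_t|\,dt+\frac{v^2}{N^2}.$$
Summing over $i$ and letting $N\to\infty$ shows $\hat d\leq d_\alpha$.

Each of these $N$ terms is $O(1/N)$. A bound $d_\alpha=o(\Delta)$ would
therefore force $d_\alpha\equiv0$. This contradicts the non-degeneracy of
$|\cdot|_\alpha$ on $\Cont$ \cite[Theorem A]{Sh}.
\end{proof}

The next lemma passes from the Hofer norm to the order. It is essentially
contained in \cite[Lemma 3.1]{He} and \cite{AA,Na}, and we include its short
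proof.

\begin{lemma}\label{order}
The following hold in $G$, for any contact form $\alpha$.
\begin{itemize}
\item[(i)] If $r\in\R$ and a path from $\phi$ to $\psi$ satisfies
$\int_0^1\min_MH_t\,dt>r$, then $\phi^\alpha_r\phi\ll\psi$.
\item[(ii)] If $|\chi|_\alpha<r$, then
$\phi^\alpha_{-r}\ll\chi\ll\phi^\alpha_r$.
\item[(iii)] $\tau_\alpha(\phi,\psi)=
\sup\big(\{0\}\cup\{s\geq0\mid\phi^\alpha_s\phi\preccurlyeq\psi\}\big)$.
\item[(iv)] $\tau_\alpha(\phi',\psi')\geq\tau_\alpha(\phi,\psi)
-d_\alpha(\phi,\phi')-d_\alpha(\psi,\psi')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call the path $\psi_t$. Choose a smooth function $u(t)<\min_MH_t$ with
$\int_0^1u=r$, and put $w(t):=\int_t^1u$. The path
$\phi^\alpha_{w(t)}\psi_t$ leads from $\phi^\alpha_r\phi$ to $\psi$. By
\eqref{prod} its Hamiltonian is $H_t\circ\phi^\alpha_{-w(t)}-u(t)>0$.

(ii) Part (i) gives $\phi^\alpha_{-r}\ll\chi$ and
$\phi^\alpha_{-r}\ll\chi^{-1}$. By bi-invariance the second relation means
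$\chi\ll\phi^\alpha_r$.

(iii) The inequality ``$\leq$'' follows from (i). For ``$\geq$'', follow the
Reeb flow from $\phi$ for time $s$ and then a non-negative path to $\psi$.
The concatenation becomes smooth after a reparametrisation, which does not
change the integral.

(iv) Let $d_\alpha(\phi,\phi')<r$, $d_\alpha(\psi,\psi')<r'$ and
$\phi^\alpha_s\phi\preccurlyeq\psi$. By (ii),
$$\phi^\alpha_{s-r-r'}\phi'\preccurlyeq\phi^\alpha_{s-r'}\phi\preccurlyeq
\phi^\alpha_{-r'}\psi\preccurlyeq\psi'.$$
Now apply (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (i) follows from Lemma \ref{order}(iv) and Theorem \ref{thmA}.

For (ii) put $\beta:=h^*\alpha$ and $m:=\mu(\id,h)$. The Reeb flow of $\beta$
is $\phi^\beta_t=h^{-1}\phi^\alpha_th$. Let $\Lambda\geq1$ be a common
Lipschitz constant of the maps $\phi^\alpha_t$, $t\in[0,1]$. They preserve
$\alpha$, so they increase $\mu$ by a factor of at most $\Lambda^2$. Hence,
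for $t\in[0,1]$ and $x\in M$,
$$\mu(\phi^\alpha_tx,\phi^\beta_tx)\leq
2\mu(\phi^\alpha_tx,\phi^\alpha_thx)
+2\mu(\phi^\alpha_thx,h^{-1}\phi^\alpha_thx)\leq4\Lambda^2m.$$
The path $\chi_t:=\phi^\beta_t\phi^\alpha_{-t}$ in $G$ starts at $\id$, so
$\Delta(\id,\chi_t)\leq4\Lambda^2m$ for $t\in[0,1]$.

Choose $\epsilon_1$ with $4\Lambda^2\epsilon_1<\epsilon_0$ and
$4\Lambda^2C_0\epsilon_1<\frac12$, and let $4\Lambda^2C_0m<r<\frac12$.
Theorem \ref{thmA} and Lemma \ref{order}(ii) give
$\phi^\alpha_{t-r}\preccurlyeq\phi^\beta_t\preccurlyeq\phi^\alpha_{t+r}$ for
$t\in[0,1]$. By bi-invariance we may take $N$-th powers, and obtain
\begin{equation}\label{sandwich}
\phi^\alpha_{t-Nr}\preccurlyeq\phi^\beta_t\preccurlyeq\phi^\alpha_{t+Nr}
\qquad\text{for }0\leq t\leq N.
\end{equation}
Let $s\geq0$ and $N:=\lfloor s\rfloor+1$. If
$\phi^\beta_s\phi\preccurlyeq\psi$, then \eqref{sandwich} with $t=s$ and
Lemma \ref{order}(iii) give $\tau_\alpha(\phi,\psi)\geq s-Nr$. If
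$\phi^\alpha_s\phi\preccurlyeq\psi$, then $\tau_\beta(\phi,\psi)\geq s-Nr$.
Indeed, this is trivial for $s<Nr$, and otherwise it follows from
\eqref{sandwich} with $t=s-Nr$. Since $1+s-Nr\geq(1-r)(1+s)$, we conclude that
$$1+\tau_\alpha\geq(1-r)(1+\tau_\beta),\qquad
1+\tau_\beta\geq(1-r)(1+\tau_\alpha).$$
Therefore $|\tau_\beta-\tau_\alpha|\leq2r(1+\tau_\alpha)$. Letting $r$
decrease to $4\Lambda^2C_0m$ proves (ii) with $C_1=8\Lambda^2C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corequi}]
Theorem \ref{thmA} gives (i)$\Rightarrow$(ii), and Lemma \ref{order}(ii)
gives (ii)$\Rightarrow$(iii).

Suppose that (iii) holds and (i) fails. By compactness of $M$ and
equicontinuity, there are an open ball $B$ and times $t_j$ such that, along a
subsequence, every $\chi_j:=\phi^j_{t_j}$ displaces $B$. Choose non-commuting
$a,b\in\Cont$ supported in $B$. We use the commutator trick of \cite{EP93}.
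Since $\chi_ja^{-1}\chi_j^{-1}$ commutes with $b$,
$$[a,b]=[[a,\chi_j],b]=
(a\chi_ja^{-1})\,\chi_j^{-1}\,(b\chi_jb^{-1})\,
\big(ba\chi_j^{-1}(ba)^{-1}\big).$$
Given $r>0$, for large $j$ each factor lies between
$u\phi^\alpha_{-r}u^{-1}$ and $u\phi^\alpha_ru^{-1}$, where
$u\in\{a,\id,b,ba\}$. By \eqref{prod} these bounds have Hofer norm $O(r)$.
Lemma \ref{order}(ii) now shows that
$\phi^\alpha_{-r'}\preccurlyeq[a,b]\preccurlyeq\phi^\alpha_{r'}$ for every
$r'>0$. In an orderable $\Cont$ only the identity has this property
(\cite[Theorem 1.2]{AA}, \cite{Na}). This contradicts the choice of $a$
and $b$.
\end{proof}

\section{Imprisoned positive paths}

The remaining results follow from the existence of a positive path whose
velocity is always conjugate to the Reeb vector field, but which never leaves
a prescribed Hofer ball.

\begin{prop}\label{trap}
For every $\epsilon>0$ there are autonomous Hamiltonians $A,B\geq0$ with
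$A+B=1$ whose flows $a_t,b_t$ satisfy
$|a_t|_\alpha,|b_t|_\alpha<\epsilon/2$ for all $t\in\R$. The path
$\gamma_t:=a_tb_t$ has the following properties for all $s,t\in\R$.
\begin{itemize}
\item[(i)] Its Hamiltonian is $(a_t)_*1$. In particular it is positive.
\item[(ii)] $|\gamma_t|_\alpha<\epsilon$ and
$\gamma_t\ll\phi^\alpha_\epsilon$.
\item[(iii)] $\gamma_{t+s}=a_t\gamma_sb_t$.
\end{itemize}
\end{prop}

\begin{proof}
Take $k\geq k_0$ with $D/k<\epsilon/2$. Let $A,B$ be a partition of unity
subordinate to the open cover $\{g_k>-1\}$, $\{g_k<1\}$. Lemma \ref{key}(ii)
gives the bounds on $a_t$ and $b_t$. Together with Lemma \ref{order}(ii) they
imply (ii). As $A$ is autonomous, $(a_t)_*A=A$. By \eqref{prod} the
Hamiltonian of $\gamma_t$ is therefore $A+(a_t)_*B=(a_t)_*(A+B)$, which
proves (i). Part (iii) holds because $a_t$ and $b_t$ are one-parameter
subgroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
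Suppose that (a) fails. By right invariance there is $\chi$ with
$\id\ll\chi$ and $\tau(\id,\chi)<\infty$. Lemma \ref{order}(i) gives
$\epsilon>0$ with $\phi^\alpha_\epsilon\ll\chi$. Let $\gamma_t$ be the path
of Proposition \ref{trap} for this $\epsilon$. For every $N\in\mathbb N$,
$$\id=\gamma_0\preccurlyeq\gamma_1\preccurlyeq\dots\preccurlyeq\gamma_N
\preccurlyeq\chi.$$
By Proposition \ref{trap}(iii) and bi-invariance,
$$\tau(\gamma_j,\gamma_{j+1})=\tau(a_jb_j,a_j\gamma_1b_j)
=\tau(\id,\gamma_1).$$
The reverse triangle inequality gives
$N\tau(\id,\gamma_1)\leq\tau(\id,\chi)$ for all $N$. Hence
$\tau(\id,\gamma_1)=0$.

Since $\id\ll\gamma_1$, there is $\delta>0$ with
$\phi^\alpha_\delta\ll\gamma_1$. Let $\phi\preccurlyeq\psi$ and
$d_\alpha(\phi,\psi)<\delta$. Lemma \ref{order}(ii) gives
$\id\preccurlyeq\psi\phi^{-1}\preccurlyeq\gamma_1$, and so
$$\tau(\phi,\psi)=\tau(\id,\psi\phi^{-1})\leq\tau(\id,\gamma_1)=0.$$
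This is (b). Finally, (b) implies $\tau(\id,\phi^\alpha_{\delta/2})=0$. It is
therefore excluded if $\tau$ is positive on all pairs $\phi\ll\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corABP}]
Right translation does not change Hamiltonians, so assume $\phi=\id$. Choose
$\epsilon>0$ with $\phi^\alpha_\epsilon\ll\psi$, and let $\gamma_t$ be as in
Proposition \ref{trap}. For $N>0$ we have $\gamma_N\ll\psi$, so there is a
positive path $u_t$ from $\id$ to $\psi\gamma_N^{-1}$. The path
$u_t\gamma_{Nt}$, $t\in[0,1]$, leads from $\id$ to $\psi$. By \eqref{prod}
its Hamiltonian is larger than $N(u_ta_{Nt})_*1$.

The function $V$ is monotone and homogeneous of degree one, and a change of
variables shows $V(u_*H)=V(H)$. So the length of this path is at least
$N\,V(1)$.
\end{proof}

The last proof uses only one of the two flows. For this a single contracting
region, as in \cite{HS}, would be enough.

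\begin{proof}[Proof of Corollary \ref{corLLS}]
Let $\epsilon>0$ and take $A,B$ from Proposition \ref{trap}. Exchanging them
if necessary, we may assume $A\not\equiv0$. Choose $s>0$ with $a_s\neq\id$.
Then $|a_s|_\alpha>0$ by \cite[Theorem A]{Sh}.

A Lorentzian length space is by definition localisable \cite[Section 3]{KS}.
In particular, each point has a neighbourhood in which the metric lengths of
causal curves are uniformly bounded. The curve $t\mapsto a_t$ is causal and
$1$-Lipschitz, and it stays in the $\epsilon$-ball around $\id$. Its
$d_\alpha$-length on $[0,Ns]$ is at least $N|a_s|_\alpha$. Since $\epsilon$
and $N$ are arbitrary, $\id$ has no such neighbourhood.

Next consider the positive path $\sigma_t:=\phi^\alpha_{\arctan t}\,a_t$.
Conjugation by the Reeb flow preserves $|\cdot|_\alpha$, so
$$d_\alpha(\sigma_t,\sigma_{t+s})=
\big|\phi^\alpha_{\arctan(t+s)-\arctan t}\,a_s\big|_\alpha
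\longrightarrow|a_s|_\alpha>0\qquad(t\to\pm\infty).$$
Thus $\sigma$ is inextendible. Put $r:=\epsilon+\pi/2$. The path
$\tilde\sigma_t:=\phi^\alpha_{2r}\sigma_t$ is also positive and inextendible.
Since $|\sigma_t|_\alpha<r$, Lemma \ref{order}(ii) gives
$\sigma_t\ll\phi^\alpha_r\ll\tilde\sigma_{t'}$ for all $t,t'$.

A Cauchy surface would contain some $\sigma_t$ and some $\tilde\sigma_{t'}$.
Follow $\sigma$ up to time $t$, then a positive path to $\tilde\sigma_{t'}$,
and then $\tilde\sigma$. This is an inextendible positive path that meets the
surface twice, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} A.~Abbondandolo, G.~Benedetti and L.~Polterovich,
\emph{Lorentz--Finsler metrics on symplectic and contact transformation
groups}, arXiv:2210.02387.

\bibitem{AA} S.~Allais and P.-A.~Arlove,
\emph{Spectral selectors and contact orderability}, arXiv:2309.10578.

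\bibitem{CN} V.~Chernov and S.~Nemirovski,
\emph{Interval topology in contact geometry},
Commun. Contemp. Math. \textbf{22} (2020).

\bibitem{CM} S.~Courte and P.~Massot,
\emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

\bibitem{Do} S.~K.~Donaldson,
\emph{Symplectic submanifolds and almost-complex geometry},
J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem{EP93} Y.~Eliashberg and L.~Polterovich,
\emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms},
Internat. J. Math. \textbf{4} (1993), 727--738.

\bibitem{EP} Y.~Eliashberg and L.~Polterovich,
\emph{Partially ordered groups and geometry of contact transformations},
Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

\bibitem{FPR} M.~Fraser, L.~Polterovich and D.~Rosen,
\emph{On Sandon-type metrics for contactomorphism groups},
Ann. Math. Qu\'e. \textbf{42} (2018), 191--214.

\bibitem{Gi} E.~Giroux,
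\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 405--414;
arXiv:math/0305129.

\bibitem{He} J.~Hedicke,
\emph{Lorentzian distance functions in contact geometry}, arXiv:2102.13001.

\bibitem{HS} J.~Hedicke and E.~Shelukhin,
\emph{Non-orderability and the contact Hofer norm}, arXiv:2411.19887.

\bibitem{IMP} A.~Ibort, D.~Mart\'inez-Torres and F.~Presas,
\emph{On the construction of contact submanifolds with prescribed topology},
J. Differential Geom. \textbf{56} (2000), 235--283.

\bibitem{KS} M.~Kunzinger and C.~S\"amann,
\emph{Lorentzian length spaces},
Ann. Global Anal. Geom. \textbf{54} (2018), 399--447.

\bibitem{Na} L.~Nakamura,
\emph{A new metric on the contactomorphism group of orderable contact
manifolds}, preprint, 2023.

\bibitem{SS} B.~Serraille and V.~Stojisavljevi\'c,
\emph{On certain $C^0$-aspects of contactomorphism groups}, arXiv:2411.11422.

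\bibitem{Sh} E.~Shelukhin,
\emph{The Hofer norm of a contactomorphism},
J. Symplectic Geom. \textbf{15} (2017), 1173--1208.

\end{thebibliography}

\end{document}
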